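\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\om{\omega}
\def\si{\sigma}
\def\ff{\infty}
\def\TT{\mathcal T}
\def\st{\le_{\rm st}}
\def\cx{\le_{\rm cx}}
\def\Proof{\noindent{\bf Proof }\,}
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\title{Sharp subgaussian inequalities for permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcus and Rosen proved that the square root of an $\al$-permanental process is subgaussian, up to an unspecified constant $C_\al$, with respect to a metric $\si$ built from its kernel. We find the optimal form of this theorem, for every kernel and every $\al>0$. There is an explicit metric $\tau\le\si$ such that the squared increments of the square root, divided by $\tau^2$, are stochastically dominated by a gamma variable of shape $\al\vee 1/2$. The centered increments are dominated in the convex order by a normal variable of variance $\tau^2/2$, whatever the value of $\al$. The metric $\tau$ cannot be decreased at any pair of points of any permanental process, and the gamma bound cannot be improved at any level. In particular, the best value of $C_\al$ is $(1-2^{-1/(\al\vee1/2)})^{-1/2}$.
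\end{abstract}

\section{Introduction}

Let $\al>0$. A non-negative process $X_\al=\{X_\al(t),t\in\TT\}$ is called $\al$-permanental, with kernel $u$, if for all $t_1,\dots,t_n\in\TT$ and $s_1,\dots,s_n\ge0$,
\begin{equation}\label{lap}
E\exp\Big(-\sum_{i=1}^n s_iX_\al(t_i)\Big)=|I+US|^{-\al},
\end{equation}
where $U=\{u(t_i,t_j)\}$ and $S={\rm diag}(s_1,\dots,s_n)$. The kernel need not be symmetric. For example, a finite potential density of a transient Markov process is a kernel for every $\al$, \cite{EK}.

Every kernel satisfies $u(t,t)\ge0$ and $0\le u(s,t)u(t,s)\le u(s,s)u(t,t)$; see \cite{VJ}. Given $s,t\in\TT$, put
\[
a=u(s,s)\wedge u(t,t),\qquad b=u(s,s)\vee u(t,t),\qquad \ga=(u(s,t)u(t,s))^{1/2}.
\]
Kogan and Marcus \cite[Corollary 1.1]{KM} showed that
\begin{equation}
\si(s,t)=(a+b-2\ga)^{1/2}
\end{equation}
is a metric. (We allow distinct points to be at distance zero.) This paper is about the increments
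\[
D(s,t)=X_\al^{1/2}(s)-X_\al^{1/2}(t).
\]

Let $\|Z\|_{\psi_2}=\inf\{c>0:E\exp(Z^2/c^2)\le2\}$. The main theorem of Marcus and Rosen \cite[Theorem 1.1]{MR} states that
\begin{equation}\label{old1}
\|D(s,t)\|_{\psi_2}\le C_\al\,\si(s,t)
\end{equation}
for some $C_\al<\ff$. They deduce it from the estimate \cite[Theorem 1.15]{MR}
\begin{equation}\label{old2}
P\big(|D(s,t)|>\la\si(s,t)\big)\le C'_\al\,\la^{(4\al-2)\vee0}e^{-\la^2},\qquad\la\ge1.
\end{equation}
The case $\al=1/2$ had been treated in \cite{KMR,MRsuf}. There, and more generally when $2\al$ is an integer, the two square roots are the lengths of two Gaussian vectors, and the triangle inequality gives a bound in terms of $\si$. Comparison inequalities of Slepian and Kahane type for permanental vectors are obtained, for particular values of $\al$, in \cite{E,DA}, and laws of the iterated logarithm for special kernels in \cite{MRlil}. We know of no earlier sharpening of (\ref{old1}) or (\ref{old2}) for general $\al$.

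We determine the best constant in (\ref{old1}), the best right-hand side in (\ref{old2}), and the best metric. The last of these is not $\si$, but
\begin{equation}\label{tau}
\tau(s,t)=\begin{cases}(a+b-2\ga)^{1/2},&\ga\ge a,\\ (b-\ga^2/a)^{1/2},&\ga<a.\end{cases}
\end{equation}
When $\ga<a$ we have $\si^2-\tau^2=(a-\ga)^2/a$ and $\tau^2\ge b-\ga$. Hence, in all cases,
\begin{equation}\label{comp}
\si/\sqrt2\le\tau\le\si .
\end{equation}
If $u(t,t)$ is constant, as it is for translation invariant kernels, then $\tau<\si$ whenever $\si>0$.

Throughout, $\xi_\al$ is a gamma random variable with density $x^{\al-1}e^{-x}/\Gamma(\al)$, $\eta$ is a standard normal random variable, and $\bar\al=\al\vee1/2$.

\begin{theorem}\label{th-tail}
Let $X_\al$ be an $\al$-permanental process, $\al>0$. For all $s,t\in\TT$ and $\la\ge0$,
\begin{equation}\label{tail}
P\big(|D(s,t)|>\la\,\tau(s,t)\big)\le P(\xi_{\bar\al}>\la^2).
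\end{equation}
If $u(s,s)=u(t,t)$, then (\ref{tail}) holds with $\bar\al$ replaced by $1/2$.
\end{theorem}

The right-hand side of (\ref{tail}) is asymptotic to $\la^{2\bar\al-2}e^{-\la^2}/\Gamma(\bar\al)$. Thus the power $(4\al-2)\vee0$ in (\ref{old2}) becomes $(2\al-2)\vee(-1)$, which is smaller for every $\al$.

The bound (\ref{tail}) has to grow with $\al$, because
\begin{equation}\label{mean}
ED(s,t)=\frac{\Gamma(\al+1/2)}{\Gamma(\al)}\big(u^{1/2}(s,s)-u^{1/2}(t,t)\big).
\end{equation}
Once the mean is subtracted, the dependence on $\al$ disappears.

\begin{theorem}\label{th-cx}
Let $X_\al$ be an $\al$-permanental process, $\al>0$. For all $s,t\in\TT$ and every convex function $f:\mathbb R\to\mathbb R$,
\begin{equation}\label{cx}
Ef\big(D(s,t)-ED(s,t)\big)\le Ef\big(\tau(s,t)\,\eta/\sqrt2\big).
\end{equation}
In particular,
\begin{equation}\label{mgf}
E\exp\big(\la(D(s,t)-ED(s,t))\big)\le\exp\big(\la^2\tau^2(s,t)/4\big),\qquad\la\in\mathbb R.
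\end{equation}
\end{theorem}

The next theorem shows that these inequalities are optimal. Its first part concerns each individual kernel, and not only the worst one.

\begin{theorem}\label{th-opt}
Let $\al>0$.
\begin{itemize}
\item[(i)] For every $\al$-permanental process and all $s,t$ with $\tau(s,t)>0$,
\begin{equation}\label{ld}
\lim_{\la\to\ff}\la^{-2}\log P(|D(s,t)|>\la)=-1/\tau^2(s,t).
\end{equation}
Consequently, each of (\ref{tail}), (\ref{cx}) and (\ref{mgf}) fails, for some $\la$ or $f$, if $\tau(s,t)$ is replaced by a smaller non-negative number.
\item[(ii)] For every $\la\ge0$, the supremum of $P(|D(s,t)|>\la\si(s,t))$ over all $\al$-permanental processes and all $s,t$ equals $P(\xi_{\bar\al}>\la^2)$. The same is true with $\tau$ in place of $\si$. It is enough to use the kernels $s\wedge t$ and $e^{-|s-t|}$ on $(0,\ff)$.
\end{itemize}
\end{theorem}

So $\tau(s,t)$ is exactly the least number for which (\ref{mgf}) holds. By H\"older's inequality this number is subadditive in the random variable, which proves that $\tau$ is a metric. For the Orlicz norm we obtain the following.

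\begin{corollary}\label{cor-psi}
Let $C_\al^*=(1-2^{-1/\bar\al})^{-1/2}$. For every $\al$-permanental process,
\begin{align}
\tau(s,t)&\le\|D(s,t)\|_{\psi_2}\le C^*_\al\,\tau(s,t),\label{psi1}\\
\tau(s,t)&\le\|D(s,t)-ED(s,t)\|_{\psi_2}\le\tfrac2{\sqrt3}\,\tau(s,t).\label{psi2}
\end{align}
The smallest constant for which (\ref{old1}) holds for all kernels is $C^*_\al$.
\end{corollary}

Note that $C_\al^*=2/\sqrt3$ for $\al\le1/2$, and $C_\al^*\sim(\al/\log2)^{1/2}$ as $\al\to\ff$. Chaining bounds derived from (\ref{old1}) therefore deteriorate as $\al$ grows, whereas those derived from (\ref{psi2}) are uniform in $\al$. Here is one consequence.

\begin{corollary}\label{cor-clt}
Let $u$ be the kernel of an $\al$-permanental process for every $\al>0$. Assume that $(\TT,\si)$ is compact and carries a probability measure $\pi$ with
\begin{equation}\label{mm}
\lim_{\de\to0}\sup_{t\in\TT}\int_0^\de\Big(\log\frac1{\pi\{s:\si(s,t)\le r\}}\Big)^{1/2}dr=0.
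\end{equation}
Then, as $\al\to\ff$, the continuous versions of $\{X_\al^{1/2}(t)-(\al u(t,t))^{1/2},t\in\TT\}$ converge weakly in $C(\TT)$ to the mean zero Gaussian process with covariance
\[
\frac{u(s,t)u(t,s)}{4(u(s,s)u(t,t))^{1/2}}\qquad(\mbox{where }0/0=0).
\]
\end{corollary}

One might hope that Theorem \ref{th-cx} extends from increments to all linear combinations whose coefficients sum to zero. It does not, even for symmetric potentials and with a constant that depends on $\al$.

\begin{example}{\rm
Let $X_\al(0)=\xi_\al$. Given $X_\al(0)=x$, let $X_\al(1),X_\al(2),\dots$ be independent copies of $\xi_{\al+N}$, where $N$ is Poisson with mean $x$. The Laplace transform of $(X_\al(0),\dots,X_\al(n))$ is
\[
\prod_{i=1}^n(1+s_i)^{-\al}\,\Big(1+s_0+\sum_{i=1}^n\frac{s_i}{1+s_i}\Big)^{-\al}.
\]
Thus $X_\al$ is $\al$-permanental with kernel $u(i,j)=1+1_{\{i=j\ge1\}}$. On $\{0,\dots,n\}$ this is the potential of a random walk on a star that is killed at unit rate at the center. If $G$ is a Gaussian sequence with covariance $u$, then $n^{-1}\sum_{i=1}^nG(i)-G(0)$ has variance $1/n$. On the other hand,
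\[
E\Big(\frac1n\sum_{i=1}^nX_\al^{1/2}(i)-X_\al^{1/2}(0)\,\Big|\,X_\al(0)=x\Big)
=e^{-x}\sum_{k=0}^\ff\frac{x^k}{k!}E\xi_{\al+k}^{1/2}-x^{1/2}.
\]
This does not depend on $n$, and it is not constant, since the series is an entire function. So the variance of $n^{-1}\sum_{i=1}^nX_\al^{1/2}(i)-X_\al^{1/2}(0)$ stays bounded away from zero.
}\end{example}

The main step in the proofs is a maximum principle on the surface formed by the $2\times2$ kernels with $\si=1$. On this surface the derivatives of $Ef(D)$ are integrals against a signed density containing the difference $I_{\al-1}-I_\al$ of two modified Bessel functions. This difference changes sign at most once, which lets us exclude interior maxima. Differentiating with respect to a covariance is the classical method of Plackett and Slepian. It was applied to permanental vectors by Eisenbaum \cite{E} and to multivariate gamma laws by Royen \cite{R}. The passage from $\si$ to $\tau$ rests on a separate likelihood ratio argument.

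Section \ref{sec-biv} contains the derivative formulas. Theorem \ref{th-tail} is proved in Section \ref{sec-tail} and Theorem \ref{th-cx} in Section \ref{sec-cx}. Theorem \ref{th-opt} and the two corollaries are proved in Section \ref{sec-opt}.

\section{Bivariate permanental random variables}\label{sec-biv}

For $0\le\rho\le1$ let $R_1,R_2\ge0$ be such that $(R_1^2/2,R_2^2/2)$ is $\al$-permanental with kernel $\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)$. By (\ref{lap}) the law of $(R_1,R_2)$ is exchangeable and is weakly continuous in $\rho$. The coordinates are independent when $\rho=0$ and equal when $\rho=1$. Each has the law of $R=(2\xi_\al)^{1/2}$, whose density is
\[
c_\al x^{2\al-1}e^{-x^2/2},\qquad c_\al=2^{1-\al}/\Gamma(\al).
\]
We write $\mu=ER$. For $A,B\ge0$ set
\begin{equation}\label{W}
W=BR_1-AR_2,\qquad \si^2=A^2+B^2-2\rho AB .
\end{equation}
If $A^2=a$, $B^2=b$ and $\rho AB=\ga$, then (\ref{lap}) shows that $W$ has the law of $\sqrt2D(s,t)$, after interchanging $s$ and $t$ if necessary. So it suffices to study $W$. For $A\le B$, definition (\ref{tau}) reads
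\begin{equation}\label{tau2}
\tau=\si\quad\mbox{if }A\le\rho B,\qquad\qquad\tau=B(1-\rho^2)^{1/2}\quad\mbox{if }\rho B\le A\le B.
\end{equation}
Interchanging $A$ and $B$ turns the law of $W$ into that of $-W$. If $\si=0$, then $W=0$, and there is nothing to prove.

Let $I_\al$ be the modified Bessel function of the first kind, and for $z>0$ put
\[
H(z)=z^\al I_{\al-1}(z),\qquad J(z)=z^\al I_\al(z),\qquad h(z)=e^{-z}H(z).
\]
These functions are positive. At zero, $H$ and $J$ are asymptotic to positive multiples of $z^{2\al-1}$ and $z^{2\al}$. At infinity both are asymptotic to $(2\pi)^{-1/2}z^{\al-1/2}e^z$. The standard recurrences for Bessel functions give
\begin{equation}\label{ode}
J'=H,\qquad H'=J+(2\al-1)H/z .
\end{equation}

For $0<\rho<1$ let $\om=(1-\rho^2)^{-1}$ and $\ka=\rho\om$. By Kibble's formula \cite{Kib} (see also \cite[Theorem 2.1]{MR}), the density of $(R_1,R_2)$ on $(0,\ff)^2$ is
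\begin{equation}\label{g}
g(x,y)=c\,H(\ka xy)\,e^{-\om(x^2+y^2)/2},\qquad c=c_\al\rho^{1-2\al}\om^{1-\al}.
\end{equation}
We also use
\begin{equation}\label{nu}
q(x,y)=c\,J(\ka xy)\,e^{-\om(x^2+y^2)/2}\qquad\mbox{and}\qquad\nu=g-q .
\end{equation}

\begin{lemma}\label{bessel}\
\begin{itemize}
\item[(i)] There is a $z_*\in(0,\ff]$ such that $H>J$ on $(0,z_*)$ and $H<J$ on $(z_*,\ff)$.
\item[(ii)] If $\al\ge1/2$, then $z_*=\ff$ and $z^{1-2\al}h(z)$ is decreasing.
\item[(iii)] If $\al<1/2$, then $zh(z)\le\int_0^zh(v)\,dv$ for all $z>0$.
\end{itemize}
\end{lemma}

\Proof The function $e^z(H-J)$ is positive near zero, and by (\ref{ode}) its derivative is $(2\al-1)e^zH/z$. This gives (i), with $z_*=\ff$ when $\al\ge1/2$. Since $(z^{1-2\al}h)'=z^{1-2\al}e^{-z}(J-H)$, we also get (ii).

For (iii) let $k=e^{-z}J$ and $\Lambda=(1+z)k-zh$. By (\ref{ode}), $k'=h-k$ and $(zh)'=2\al h+z(k-h)$. Therefore
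\[
\Lambda'+2\Lambda=(1-2\al)h+2k>0,\qquad(2zh+\Lambda)'=(1+2\al)h .
\]
Both $\Lambda$ and $zh$ tend to $0$ at zero. The first relation shows that $\Lambda\ge0$. The second then gives $2zh\le(1+2\al)\int_0^zh\le2\int_0^zh$.\qed

The triples $(A,B,\rho)$ with $\si=1$, $AB>0$ and $0<\rho<1$ are parametrized by the open set
\begin{equation}\label{Omega}
\Omega=\{(A,B)\in(0,\ff)^2:|A-B|<1<A^2+B^2\},\qquad\rho=\frac{A^2+B^2-1}{2AB}.
\end{equation}
On $\Omega$ we regard $\rho$, and hence the law of $W$, as a function of $(A,B)$. For $\ell\in\mathbb R$ define
\[
M_1(\ell)=\iint_{Bx-Ay>\ell}x\,\nu\,dx\,dy,\qquad M_2(\ell)=\iint_{Bx-Ay>\ell}y\,\nu\,dx\,dy .
\]
All double integrals are over subsets of $(0,\ff)^2$. For $\ell\ne0$ the derivatives $m_i=-M_i'$ are
\begin{equation}\label{m}
\big(m_1(\ell),m_2(\ell)\big)=\frac1{2AB}\int_{|\ell|}^\ff(x,y)\,\nu(x,y)\,dr,\qquad x=\frac{r+\ell}{2B},\quad y=\frac{r-\ell}{2A}.
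\end{equation}

\begin{lemma}\label{deriv}
The function $E(W-\ell)_+$ is continuously differentiable in $(A,B,\ell)\in\Omega\times\mathbb R$, and
\begin{equation}\label{d1}
\partial_BE(W-\ell)_+=\om(M_1+\rho M_2)(\ell),\qquad\partial_AE(W-\ell)_+=-\om(\rho M_1+M_2)(\ell).
\end{equation}
For $\ell\ne0$ the function $P(W>\ell)$ is continuously differentiable on $\Omega$, and
\begin{equation}\label{d2}
\partial_BP(W>\ell)=\om(m_1+\rho m_2)(\ell),\qquad\partial_AP(W>\ell)=-\om(\rho m_1+m_2)(\ell).
\end{equation}
\end{lemma}

\Proof By (\ref{ode}),
\[
q_x=\ka yg-\om xq,\qquad q_y=\ka xg-\om yq,\qquad g_y=\ka xq+\Big(\frac{2\al-1}y-\om y\Big)g .
\]
The derivatives of $\om$, $\ka$ and $\log c$ with respect to $\rho$ are $2\ka\om$, $\ka^2+\om^2=\ka(\rho^{-1}+2\ka)$ and $(1-2\al)\rho^{-1}+2(1-\al)\ka$. It follows that
\begin{equation}\label{price}
g_\rho=\ka\big(2\al-\om(x^2+y^2)\big)g+(\ka^2+\om^2)xy\,q=q_{xy},
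\end{equation}
and that
\begin{equation}\label{parts}
xg=-q_x-\rho q_y+\om(x+\rho y)\nu,\qquad yg=-\rho q_x-q_y+\om(\rho x+y)\nu .
\end{equation}
Locally uniformly in $\rho$, the functions $g,q,q_x,q_y,g_\rho$ are bounded in absolute value by $C(xy)^{2\al-1}e^{-(x^2+y^2)/C}$ for some $C$. For fixed $y$, both $q$ and $q_y$ are $O(x^{2\al})$ as $x\to0$, and the same holds with $x$ and $y$ interchanged. These facts justify the differentiations below, and show that integration by parts produces no boundary terms.

Let $f\in C^2(\mathbb R)$ have bounded first and second derivatives, which we evaluate at $Bx-Ay$. For the moment treat $A,B,\rho$ as independent variables, and put $F=Ef(W)$ and $\Sigma=\iint f''q$. By (\ref{price}) and (\ref{parts}),
\begin{align*}
F_\rho&=-AB\,\Sigma,\\
F_B&=\iint f'xg=(B-\rho A)\Sigma+\om\iint f'\,(x+\rho y)\nu,\\
F_A&=-\iint f'yg=(A-\rho B)\Sigma-\om\iint f'\,(\rho x+y)\nu .
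\end{align*}
The coefficients of $\Sigma$ are the partial derivatives of $\si^2/2$. So these terms cancel on the surface $\si=1$, and on $\Omega$ we have
\begin{equation}\label{d0}
\partial_BF=\om\iint f'\,(x+\rho y)\nu,\qquad\partial_AF=-\om\iint f'\,(\rho x+y)\nu .
\end{equation}

By dominated convergence, $M_i(\ell)$ and $P(W>\ell)=-\partial_\ell E(W-\ell)_+$ are jointly continuous in $(A,B,\ell)$. So is $m_i(\ell)$ for $\ell\neq0$, since the only singularity in (\ref{m}) is of order $(r-|\ell|)^{2\al-1}$. Now apply (\ref{d0}) to mollifications of $(w-\ell)_+$ and of $1_{\{w>\ell\}}$. The right-hand sides converge, locally uniformly on $\Omega$, to those of (\ref{d1}) and (\ref{d2}). The lemma follows.\qed

The next lemma describes the boundary of $\Omega$. By a \emph{boundary law} we mean the law of one of the random variables
\begin{align}
&BR-AR',&&A,B>0,\quad A^2+B^2=1,\label{bd1}\\
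&\de R+(1-\de^2)^{1/2}\eta,&&|\de|\le1,\label{bd2}
\end{align}
where $R'$ is a copy of $R$, and $R,R',\eta$ are independent. These laws have no atoms.

\begin{lemma}\label{bdry}
If $\si=1$, and either $AB=0$ or $\rho\in\{0,1\}$, then $W$ has a boundary law. If $(A,B)\in\Omega$, $A\to\ff$ and $B-A\to\de$, then $W$ converges in law to (\ref{bd2}). Consequently, every sequence in $\Omega$ has a subsequence that converges in $\Omega$, or along which the law of $W$ converges to a boundary law.
\end{lemma}

\Proof Let $\si=1$. If $AB=0$ or $\rho=1$, then $W$ has the law of $R$ or $-R$. If $AB>0$ and $\rho=0$, we have (\ref{bd1}).

For the second assertion note that $2AB(1-\rho)=1-(B-A)^2$. Hence $\rho\to1$ and $A\om^{-1/2}\to(1-\de^2)^{1/2}$. Let $Z=\om^{1/2}(R_1-R_2)$. The density of $(R_1,Z)$ at $(x,z)$, $x>0$, is $\om^{-1/2}g(x,y)$ with $y=x-\om^{-1/2}z$. By the behavior of $H$ at infinity, this is asymptotic to
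\[
\frac{c_\al}{\sqrt{2\pi}}\Big(\frac{xy}\rho\Big)^{\al-1/2}\exp\Big(-\frac{z^2}2-\frac{xy}{1+\rho}\Big)\ \longrightarrow\ c_\al x^{2\al-1}e^{-x^2/2}\,\frac{e^{-z^2/2}}{\sqrt{2\pi}} .
\]
By Scheff\'e's lemma $(R_1,Z)$ converges in law to $(R,\eta)$. It remains to write $W=(B-A)R_1+A\om^{-1/2}Z$.

For the last assertion, pass to a subsequence along which either $(A,B,\rho)$ converges, or $A\to\ff$ and $B-A$ converges.\qed

\section{Proof of Theorem \ref{th-tail}}\label{sec-tail}

We write $Y\st Z$ if $P(Y>\la)\le P(Z>\la)$ for all $\la$. This relation is preserved under weak limits. It holds if the ratio of the density of $Y$ to that of $Z$ is non-increasing. We have to prove that
\begin{equation}\label{goal}
|W|\st\tau\,(2\xi_{\bar\al})^{1/2},
\end{equation}
and that $|W|\st\tau|\eta|$ when $A=B$. (Recall that $(2\xi_{1/2})^{1/2}$ has the law of $|\eta|$.) We begin with the range in which $\tau$ differs from $\si$.

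\begin{lemma}\label{lr}
Let $0\le\rho<1$, $A>0$ and $\rho B\le A\le B$. Then (\ref{goal}) holds. If $A=B$, then $|W|\st\tau|\eta|$.
\end{lemma}

\Proof By continuity we may take $\rho>0$. By scaling we may take $\tau=1$, which means that $B^2=\om$. Put
\[
\theta=\rho B/A\in(0,1],\qquad\ep=B^2/A^2-1\ge0,
\]
\[
h_\theta(p)=h(\theta p)e^{-(1-\theta)p},\qquad\phi(v)=e^{-\ep v^2/2}.
\]
By (\ref{g}), the density of $(BR_1,AR_2)$ at $(v_1,v_2)$ is proportional to
\[
H(\theta v_1v_2)\,e^{-(v_1^2+(1+\ep)v_2^2)/2}=h_\theta(v_1v_2)\,\phi(v_2)\,e^{-(v_1-v_2)^2/2}.
\]
Therefore the density of $|W|$ at $w>0$ is proportional to $e^{-w^2/2}L(w)$, where
\begin{equation}\label{L}
L(w)=\int_0^\ff h_\theta(v(v+w))\big(\phi(v)+\phi(v+w)\big)\,dv=\int_0^\ff h_\theta(p)\Psi(p,w)\,dp .
\end{equation}
In the last integral
\[
\Psi(p,w)=\frac{\phi(v_-)+\phi(v_+)}r,\qquad r=(w^2+4p)^{1/2},\qquad v_\pm=\frac{r\pm w}2 ,
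\]
so that $v_+v_-=p$ and $v_+-v_-=w$.

If $A=B$, then $\Psi=2/r$ decreases in $w$. Hence $L$ decreases and $|W|\st|\eta|$. This also implies (\ref{goal}). From now on $A<B$, so that $\ep>0$.

Let $\al\ge1/2$. By Lemma \ref{bessel}(ii), $\tilde h(p)=p^{1-2\al}h_\theta(p)$ is decreasing. Thus
\[
w^{1-2\al}L(w)=\int_0^\ff v^{2\al-1}\Big(1+\frac vw\Big)^{2\al-1}\tilde h(v(v+w))\big(\phi(v)+\phi(v+w)\big)\,dv
\]
decreases in $w$. This gives $|W|\st R$, which is (\ref{goal}).

Let $\al<1/2$. We show that $L$ is non-increasing. The function $h_\theta$ need not be monotone, so we work with its average $j(p)=p^{-1}\int_0^ph_\theta$. By Lemma \ref{bessel}(iii),
\[
p\,h_\theta(p)\le e^{-(1-\theta)p}\int_0^ph(\theta v)\,dv\le\int_0^ph_\theta(v)\,dv ,
\]
which says that $j'\le0$. Also $j(\ff)=0$, because $h_\theta(\ff)=0$. We have $h_\theta=j-p|j'|\geq 0$. Moreover $\int_0^\ff j\Psi\,dp<\ff$, since $j(p)=O(p^{2\al-1})$ at zero and $\Psi$ is bounded and decays exponentially in $p$. Writing $j(p)=\int_p^\ff|j'|$ and using Fubini's theorem we get
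\begin{equation}\label{L2}
L(w)=\int_0^\ff|j'(p)|\,\Theta(p,w)\,dp,
\end{equation}
where
\[
\Theta(p,w)=\int_0^p\Psi(p',w)\,dp'-p\Psi(p,w)=\int_0^{v_-}\phi+\int_w^{v_+}\phi-\frac pr\big(\phi(v_-)+\phi(v_+)\big).
\]
For fixed $p$ we have $\partial_wr=w/r$ and $\partial_wv_\pm=\pm v_\pm/r$. Consequently
\[
\partial_w\Theta=\phi(v_-)\Big(-\frac{v_-}r+\frac{pw}{r^3}-\frac{\ep pv_-^2}{r^2}\Big)+\phi(v_+)\Big(\frac{v_+}r+\frac{pw}{r^3}+\frac{\ep pv_+^2}{r^2}\Big)-\phi(w).
\]
The coefficient of $\phi(v_-)$ is negative, since $pw=v_-v_+w\le v_-r^2$. As $\phi(v_-)\ge\phi(v_+)$, it follows that
\[
\partial_w\Theta\le\phi(v_+)\Big(\frac wr+\frac{2pw}{r^3}+\frac{\ep pw}r\Big)-\phi(w).
\]
With $z=w/r\in(0,1)$, the first two terms in the parentheses add up to $(3z-z^3)/2\le1$. The third is at most $\ep v_-w$. Finally,
\[
\phi(w)/\phi(v_+)=\exp\big(\ep(v_-^2+2v_-w)/2\big)\ge1+\ep v_-w .
\]
Thus $\partial_w\Theta\le0$. By (\ref{L2}), $L$ is non-increasing, and so $|W|\st|\eta|$.\qed

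The next two lemmas give (\ref{goal}) with $\si$ in place of $\tau$. The first extends the triangle inequality argument for Gaussian vectors by means of Bartlett's decomposition of a $2\times2$ Wishart matrix.

\begin{lemma}\label{wish}
If $\al\ge1/2$, then $|W|\st\si R$.
\end{lemma}

\Proof Take $\xi_\al$, $\xi_{\al-1/2}$ and $\eta$ independent, with $\xi_0=0$, and set
\[
\Xi=\begin{pmatrix}\xi_\al^{1/2}&\eta/\sqrt2\\0&\xi_{\al-1/2}^{1/2}\end{pmatrix}.
\]
Let $S$ be a positive semidefinite $2\times2$ matrix. Integrating out $\eta$ and $\xi_{\al-1/2}$ first, we find
\begin{equation}\label{bart}
Ee^{-{\rm tr}(S\,\Xi^T\Xi)}=(1+S_{22})^{-\al}E\exp\Big(-\xi_\al\Big(S_{11}-\frac{S_{12}^2}{1+S_{22}}\Big)\Big)=|I+S|^{-\al}.
\end{equation}
Choose $e_1,e_2\in\mathbb R^2$ with lengths $B,A$ and inner product $\rho AB$. With $S=s_1e_1e_1^T+s_2e_2e_2^T$, (\ref{bart}) shows that $(|\Xi e_1|^2,|\Xi e_2|^2)$ is $\al$-permanental, its kernel being the Gram matrix of $e_1,e_2$. So $W$ has the law of $\sqrt2(|\Xi e_1|-|\Xi e_2|)$. The absolute value of this is at most $\sqrt2\,|\Xi(e_1-e_2)|$, which by (\ref{bart}) has the law of $\si R$.\qed

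For $\al<1/2$ there is no such Wishart matrix, and we use the maximum principle.

\begin{lemma}\label{small}
If $\al<1/2$, then $|W|\st\si|\eta|$.
\end{lemma}

\Proof Take $\si=1$ and fix $\la>0$. We must show that
\begin{equation}\label{goal2}
P(|W|>\la)\le P(|\eta|>\la).
\end{equation}

We first check this for the boundary laws. For (\ref{bd1}) it follows from Lemma \ref{lr} with $\rho=0$, since $\tau\le\si$. For (\ref{bd2}), note that $P(|\de x+(1-\de^2)^{1/2}\eta|>\la)$ is a non-decreasing function of $|x|$, and that $R\st|\eta|$ because $\al<1/2$. So the probability can only increase when $R$ is replaced by an independent copy of $\eta$, and this gives (\ref{goal2}).

Suppose that (\ref{goal2}) fails somewhere. By Lemma \ref{bdry}, applied to a maximizing sequence, $P(|W|>\la)$ then attains its supremum at a point $(A,B)\in\Omega$, at which (\ref{goal2}) fails. By Lemma \ref{lr}, $A\ne B$. Since $P(|W|>\la)=P(W>\la)+1-P(W>-\la)$ and $\rho<1$, it follows from (\ref{d2}) that at this point
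\begin{equation}\label{crit}
m_1(\la)=m_1(-\la),\qquad m_2(\la)=m_2(-\la).
\end{equation}

Consider (\ref{m}) with $\ell=\pm\la$. For both signs, $xy=(r^2-\la^2)/(4AB)$. Hence, by (\ref{nu}),
\[
\nu(x,y)=n(r)e^{\pm\beta r},\qquad\beta=\om\la(A^{-2}-B^{-2})/4\ne0,
\]
where $n(r)$ is the same for both signs and is a positive multiple of
\[
(H-J)\big(\ka(r^2-\la^2)/(4AB)\big).
\]
We have $Bx-Ay=\pm\la$ and $Bx+Ay=r$. Applying (\ref{crit}) to $Bm_1-Am_2$ and to $Bm_1+Am_2$ therefore gives
\begin{equation}\label{two}
\int_\la^\ff n(r)\cosh(\beta r)\,dr=0,\qquad\int_\la^\ff n(r)\,r\sinh(\beta r)\,dr=0 .
\end{equation}
By the first equation and Lemma \ref{bessel}(i), there is an $r_*\in(\la,\ff)$ with $n>0$ on $(\la,r_*)$ and $n<0$ on $(r_*,\ff)$. The two equations together give
\[
\int_\la^\ff n(r)\cosh(\beta r)\big(r\tanh(|\beta|r)-r_*\tanh(|\beta|r_*)\big)\,dr=0 .
\]
This is impossible, because the integrand is negative for all $r\ne r_*$.\qed

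\noindent{\bf Proof of Theorem \ref{th-tail} } Let $A\le B$ and $\si>0$. If $A\le\rho B$, then $\tau=\si$, and (\ref{goal}) follows from Lemmas \ref{wish} and \ref{small}. If $A>\rho B$, Lemma \ref{lr} applies. The second case includes $A=B$, since then $\si>0$ forces $\rho<1$.\qed

\section{Proof of Theorem \ref{th-cx}}\label{sec-cx}

We write $Y\cx Z$ if $Ef(Y)\le Ef(Z)$ for all convex $f$. For random variables with the same finite mean, this is equivalent to $E(Y-\la)_+\le E(Z-\la)_+$ for all $\la\in\mathbb R$. The first lemma is an instance of the sign change criterion of Karlin and Novikoff \cite{KN}.

\begin{lemma}\label{chi}
For all $\al>0$, $R-\mu\cx\eta$.
\end{lemma}

\Proof The ratio of the density of $R-\mu$ to that of $\eta$ vanishes for $x<-\mu$. For $x>-\mu$ it is a multiple of $(x+\mu)^{2\al-1}e^{-\mu x}$, which is decreasing if $\al\le1/2$ and log-concave if $\al\ge1/2$. So the set where the ratio exceeds $1$ is a bounded interval $(x_1,x_2)$.

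Let $f$ be convex. Since both variables have mean zero, we may subtract an affine function and assume that $f(x_1)=f(x_2)=0$. Then $f\le0$ where the ratio exceeds $1$, and $f\ge0$ elsewhere. Hence $Ef(R-\mu)\le Ef(\eta)$.\qed

\begin{lemma}\label{cxsi}
For all $\al>0$, $W-EW\cx\si\eta$.
\end{lemma}

\Proof Take $\si=1$. The assertion holds for the boundary laws, by applying Lemma \ref{chi} to one independent summand at a time. For $\la\in\mathbb R$ define on $\Omega$
\[
\Phi_\la(A,B)=E\big(W-(B-A)\mu-\la\big)_+ .
\]
By Theorem \ref{th-tail} the variables $W$ with $\si=1$ are uniformly integrable. So if $\sup_\Omega\Phi_\la>E(\eta-\la)_+$, Lemma \ref{bdry} shows that the supremum is attained in $\Omega$. It therefore suffices to prove that no $\Phi_\la$ has a critical point. Since $\Phi_\la(B,A)=\Phi_{-\la}(A,B)-\la$, we need only consider points with $A\le B$.

Suppose that such a point is critical, and let $\ell=\la+(B-A)\mu$ and $M_i=M_i(\ell)$. By (\ref{d1}),
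\[
\om(M_1+\rho M_2)=\mu P(W>\ell)=\om(\rho M_1+M_2).
\]
Since $P(W>\ell)>0$, this implies that
\begin{equation}\label{MM}
M_1-M_2=0,\qquad M_1+M_2>0 .
\end{equation}

We change variables to $p=xy>0$ and $z=x-y\in\mathbb R$. Then $x+y=(z^2+4p)^{1/2}$, $dp\,dz=(x+y)\,dx\,dy$ and
\[
\nu=n(p)e^{-\om z^2/2},\qquad n(p)=c\,(H-J)(\ka p)\,e^{-\om p}.
\]
The function
\[
Bx-Ay=\tfrac12(B-A)(z^2+4p)^{1/2}+\tfrac12(A+B)z
\]
increases strictly in $z$, from $-\ff$ to $\ff$, and is non-decreasing in $p$. So $\{Bx-Ay>\ell\}=\{z>z_0(p)\}$ for a non-increasing function $z_0$. Let $Z$ be normal with mean zero and variance $1/\om$, and put
\[
G(p)=\int_{z_0(p)}^\ff e^{-\om z^2/2}dz,\qquad\zeta(p,v)=E\Big(\frac Z{(Z^2+4p)^{1/2}}\,\Big|\,Z>v\Big),
\]
and $\zeta_0(p)=\zeta(p,z_0(p))$. Then
\begin{equation}\label{MM2}
M_1+M_2=\int_0^\ff nG\,dp,\qquad M_1-M_2=\int_0^\ff nG\,\zeta_0\,dp .
\end{equation}

The function $z(z^2+4p)^{-1/2}$ is increasing in $z$, so $\zeta$ is increasing in $v$. It is also odd, so
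\[
\zeta(p,v)=E\big(Z(Z^2+4p)^{-1/2};\,Z>|v|\big)\big/P(Z>v),
\]
which is positive and decreasing in $p$. Hence $\zeta_0$ is positive and decreasing.

If $n>0$ everywhere, (\ref{MM2}) gives $M_1-M_2>0$. Otherwise, by Lemma \ref{bessel}(i), $n$ changes from positive to negative at a single point $p_*$. Then $n(p)(\zeta_0(p)-\zeta_0(p_*))\ge0$ for all $p$, and so
\[
M_1-M_2\ge\zeta_0(p_*)(M_1+M_2).
\]
In both cases we have a contradiction with (\ref{MM}).\qed

\noindent{\bf Proof of Theorem \ref{th-cx} } We must show that $W-EW\cx\tau\eta$ when $A\le B$. If $A\le\rho B$, this is Lemma \ref{cxsi}. If $\rho B<A\le B$, then $\tau=B(1-\rho^2)^{1/2}$, and $W$ is a convex combination of
\[
W_0=BR_1-\rho BR_2\qquad\mbox{and}\qquad W_1=BR_1-BR_2 .
\]
The value of $\si$ for $W_0$ is $\tau$. Hence $W_0-EW_0\cx\tau\eta$ by Lemma \ref{cxsi}.

The variable $W_1$ is symmetric, and $|W_1|\st\tau|\eta|$ by Lemma \ref{lr}. For convex $f$ the function $f(x)+f(-x)$ is non-decreasing on $[0,\ff)$, so $W_1\cx\tau\eta$. By convexity,
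\[
Ef(W-EW)\le Ef(W_0-EW_0)\vee Ef(W_1)\le Ef(\tau\eta).
\]
This is (\ref{cx}). Taking $f$ to be an exponential gives (\ref{mgf}).\qed

\section{Proofs of Theorem \ref{th-opt} and Corollaries \ref{cor-psi} and \ref{cor-clt}}\label{sec-opt}

\noindent{\bf Proof of Theorem \ref{th-opt} } (i) The upper bound in (\ref{ld}) follows from Theorem \ref{th-tail}. For the lower bound, let $A\le B$. We show that
\begin{equation}\label{low}
\liminf_{\la\to\ff}\la^{-2}\log P(W>\la)\ge-1/(2\tau^2).
\end{equation}
If $A=0$ or $\rho=1$, then $W$ has the law of $\tau R$, and (\ref{low}) is clear.

Otherwise $(R_1,R_2)$ has a density $g$, which is (\ref{g}) if $\rho>0$ and a product density if $\rho=0$. In both cases, uniformly on compact subsets of $(0,\ff)^2$,
\[
\la^{-2}\log g(\la x,\la y)\to-Q(x,y)/2,\qquad Q(x,y)=\frac{x^2-2\rho xy+y^2}{1-\rho^2}.
\]
Thus the left-hand side of (\ref{low}) is at least $-\inf_OQ/2$, where $O=\{x,y>0:Bx-Ay>1\}$. Let $A'=A\wedge\rho B$, so that $\tau^2=B^2-2\rho A'B+A'^2$ by (\ref{tau2}). Consider the point
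\[
(x,y)=\tau^{-2}(B-\rho A',\ \rho B-A').
\]
It has $x>0$ and $y\ge0$, and $y=0$ if $A'\ne A$. Hence $Bx-Ay=Bx-A'y=1$, and the point lies in the closure of $O$. Since $Q(x,y)=\tau^{-2}$, we obtain (\ref{low}).

If (\ref{tail}), (\ref{cx}) or (\ref{mgf}) held with a smaller number in place of $\tau$, it would give a tail bound contradicting (\ref{ld}). In the last two cases this follows from Markov's inequality.

(ii) By Theorem \ref{th-tail} and (\ref{comp}), both suprema are at most $P(\xi_{\bar\al}>\la^2)$, and it suffices to prove the reverse inequality for $\si$. The two kernels are, up to constants, potential densities of killed Brownian motion, so they define permanental processes for every $\al$.

For $u(s,t)=s\wedge t$ we have $\si(1,t)\to1$ and $X_\al(t)\to0$ in probability as $t\to0$. So $D^2(1,t)/\si^2(1,t)$ converges in law to $\xi_\al$. For $u(s,t)=e^{-|s-t|}$, the variable $\sqrt2D(s,t)/\si(s,t)$ has the law of $W$ with $A=B=1/\si(s,t)$. By Lemma \ref{bdry} with $\de=0$, $D^2(s,t)/\si^2(s,t)$ converges in law to $\xi_{1/2}$ as $s\to t$. One of these two limits is $\xi_{\bar\al}$.\qed

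\noindent{\bf Proof of Corollary \ref{cor-psi} } For $c>1$ we have $E\exp(\xi_\beta/c^2)=(1-c^{-2})^{-\beta}$. Therefore
\[
\|\xi_\beta^{1/2}\|_{\psi_2}=(1-2^{-1/\beta})^{-1/2}.
\]
The upper bound in (\ref{psi1}) now follows from Theorem \ref{th-tail}, with $\beta=\bar\al$. The upper bound in (\ref{psi2}) follows from Theorem \ref{th-cx}, applied to the convex functions $\exp(x^2/c^2)$, with $\beta=1/2$.

By (\ref{ld}), $E\exp(D^2/c^2)$ and $E\exp((D-ED)^2/c^2)$ are infinite when $c<\tau$. This gives the lower bounds.

Finally, in the proof of Theorem \ref{th-opt}(ii) we found increments for which $|D|/\si$ converges in law to $\xi_{\bar\al}^{1/2}$. By Fatou's lemma, any constant that is admissible in (\ref{old1}) is at least $\|\xi_{\bar\al}^{1/2}\|_{\psi_2}=C_\al^*$.\qed

\noindent{\bf Proof of Corollary \ref{cor-clt} } We use the following form of the majorizing measure bound, \cite[Chapter 11]{LT}. Assume (\ref{mm}). Then every process $Y$ with $\|Y(s)-Y(t)\|_{\psi_2}\le2\si(s,t)$ has a continuous version. Moreover, for each $\ep>0$ there is a $\de>0$, not depending on $Y$, such that this version satisfies
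\[
E\sup_{\si(s,t)<\de}|Y(s)-Y(t)|\le\ep .
\]
By (\ref{psi2}), this applies to all the processes $Y_\al=X_\al^{1/2}-EX_\al^{1/2}$, $\al>0$.

The function $u^{1/2}(t,t)$ is $1$-Lipschitz with respect to $\si$, and hence bounded. Also $\Gamma(\al+1/2)/\Gamma(\al)-\al^{1/2}\to0$. So $EX_\al^{1/2}(t)-(\al u(t,t))^{1/2}\to0$ uniformly in $t$, and it only remains to prove that the finite dimensional distributions converge.

By (\ref{lap}), the laws of $(X_\al(t_1),\dots,X_\al(t_n))$ form a convolution semigroup in $\al$, with means $\al u(t_i,t_i)$ and covariances $\al u(t_i,t_j)u(t_j,t_i)$. The central limit theorem and the delta method, applied to the square root, give the stated limit. (Coordinates with $u(t_i,t_i)=0$ vanish identically.)\qed

\end{document}
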